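# The eigenvalue region of Markov chains with randomness confined to $k$ states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verbeken and Ginis determined the eigenvalue region $\Sigma_q$ of Markov chains made of two deterministic paths of equal length $q$, with restricted transitions from the two last states. We determine the region for any number of paths, of any lengths, with arbitrary transitions from the last states. The boundary is given by one trigonometric equation, which involves a bin-covering number of the path lengths. Every eigenvalue is realized by a convex combination of three deterministic matrices, and two suffice on the boundary. We deduce the eigenvalue region of all $n\times n$ stochastic matrices with at most $k$ non-deterministic rows. We also show that $\Sigma_q$ is the eigenvalue region of all $2q$-state chains with no cycle shorter than $q$.

## 1. Introduction

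Stochastic means row-stochastic, and $\Theta_n$ is the set of eigenvalues of $n\times n$ stochastic matrices. A row is *random* if it is not a 0–1 vector. A stochastic matrix is *deterministic* if it has no random row.

Let $\mathbf q=(q_1,\dots,q_k)$ be a list of positive integers with sum $n$. Arrange $n$ states in $k$ paths with $q_1,\dots,q_k$ states. Let $\mathcal M(\mathbf q)$ be the set of stochastic matrices in which each state that is not last on its path moves to the next state with probability one. The rows of the $k$ last states are arbitrary. Let $\Theta(\mathbf q)$ be the set of eigenvalues of matrices in $\mathcal M(\mathbf q)$.

### Known results

* For $\mathbf q=(1,\dots,1)$ the region is $\Theta_n$, determined by Karpelevič [Ka]. See [I] for its polynomial form, [KLS] for its radial equation, and [VG2] for a recent proof.
* For $k=1$ we obtain the stochastic Leslie matrices, whose region was determined by Kirkland [Ki]. See also [DM].
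* Verbeken and Ginis [VG1, Theorem 1.1] treat a subfamily of $\mathcal M(q,q)$. Its paths are $A_0,\dots,A_{q-1}$ and $B_0,\dots,B_{q-1}$. State $A_{q-1}$ may move only to $A_0$ or $B_0$, and $B_{q-1}$ only to $B_0$ or some $A_j$. They determine its region $\Sigma_q$ and realize every point using three deterministic matrices, or two on the boundary. They note that unequal lengths or arbitrary destinations would require new arguments [VG1, §7], and they do not classify general chains with two random rows.
* The constructions in [JP] and [VG3, Theorem 2.1] give matrices with at most $d$ random rows whose nonzero eigenvalues solve $(\lambda^r-a)^d=(1-a)^d\lambda^{rd-s}$. These supply attainable eigenvalues, but no upper bound in terms of the number of random rows.

### New results

Let $n\ge3$, and let $\mathcal F_n$ be the set of fractions in $[0,1]$ with denominator at most $n$. For $x\in(0,1)\setminus\mathcal F_n$, let $p/r$ and $p'/s$ be its two neighbours in $\mathcal F_n$, in lowest terms and labelled so that $r<s$. Put
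$$\alpha=2\pi|rx-p|,\qquad \beta=2\pi|sx-p'|.$$
The standard Farey relations give $|ps-p'r|=1$ and $r+s>n$. Hence $s\ge3$ and $s\alpha+r\beta=2\pi$.

For an integer $d\ge1$ with $\alpha+\beta/d<\pi$, let $\rho_{n,d}(x)$ be the solution in $(0,1)$ of
$$\rho^{s/d}\sin\alpha+\rho^{r}\sin(\beta/d)=\sin(\alpha+\beta/d).\tag{1}$$
It exists and is unique, because the left side increases strictly from $0$ to a value larger than the right side. If $\alpha+\beta/d\ge\pi$, put $\rho_{n,d}(x)=0$.

Define the *covering number*
$$d_{\mathbf q}(r)=\max\Big\{d:\ \text{there are disjoint }G_1,\dots,G_d\subseteq\{1,\dots,k\}\text{ with }\sum_{i\in G_j}q_i\ge r\text{ for all }j\Big\}.$$
Set $\rho_{\mathbf q}(x)=\rho_{n,\,d_{\mathbf q}(r)}(x)$ for $x\notin\mathcal F_n$, and $\rho_{\mathbf q}(x)=1$ for $x\in\mathcal F_n$. We always write a nonreal number as $\lambda=\rho e^{2\pi ix}$ with $\rho>0$ and $0<x<1$.

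**Theorem 1.** *Let $\mathbf q=(q_1,\dots,q_k)$ have sum $n\ge3$.*

*(a) A nonreal $\lambda$ belongs to $\Theta(\mathbf q)$ if and only if $\rho\le\rho_{\mathbf q}(x)$. The real points of $\Theta(\mathbf q)$ form $[-1,1]$ if $k\ge2$, and $[-1,0]\cup\{1\}$ if $k=1$.*

*(b) Every point of $\Theta(\mathbf q)$ is an eigenvalue of a convex combination of three deterministic matrices in $\mathcal M(\mathbf q)$. Two suffice for boundary points. Both numbers are sharp.*

For two paths of arbitrary lengths, $d_{\mathbf q}(r)=2$ if $r\le\min(q_1,q_2)$, and $d_{\mathbf q}(r)=1$ otherwise. For $k$ paths of length $q$, we have $d_{\mathbf q}(r)=\lfloor k/\lceil r/q\rceil\rfloor$. In general the region depends on subset sums of the lengths. For example, $\Theta(3,3,2)\subsetneq\Theta(4,2,2)$, and the boundaries differ exactly on the arcs ending at $\pm i$.

Let $\Theta_{n,k}$ be the set of eigenvalues of all $n\times n$ stochastic matrices with at most $k$ random rows. No path structure is assumed.

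**Theorem 2.** *Let $n\ge3$ and $1\le k\le n$. The real points of $\Theta_{n,k}$ form $[-1,1]$. A nonreal $\lambda$ belongs to $\Theta_{n,k}$ if and only if either $x\in\mathcal F_n$ and $\rho\le1$, or $x\notin\mathcal F_n$ and*
$$\rho\le\rho_{n,d}(x),\qquad d=\min\{k,\lfloor n/r\rfloor\}.$$

In particular, $\Theta_{2q,2}=\Theta(q,q)$. The last theorem extends the formula of [VG1] itself to a much larger class of matrices.

**Theorem 3.** *Let $q\ge2$.*

*(a) Every $2q\times2q$ stochastic matrix whose digraph has no cycle shorter than $q$ has the characteristic polynomial of a matrix in the family of [VG1]. Hence $\Sigma_q$ is the eigenvalue region of all such matrices, whatever their number of random rows.*

*(b) Let $x\in(\frac1{2q},\frac12)\setminus\mathcal F_{2q}$. If $r<q$, the boundary radius of $\Sigma_q$ at angle $2\pi x$ is strictly smaller than that of $\Theta(q,q)$. Thus the sufficient condition $r\ge q$ in [VG1, Proposition 6.1], for an arc of $\Sigma_q$ to agree with that of $\Theta_{2q}$, is also necessary.*

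The cases $k=1$ and $k=n$ of Theorem 1(a) are the theorems of Kirkland and Karpelevič. Neither is used in the proof. We do not treat the restricted transition rules of [VG1] with unequal lengths.

### Method

The main task is the upper bound. The proofs in [Ka, VG2] normalize an invariant polygon by vertex replacements. These do not preserve prescribed path lengths. We show instead that an extremal polygon already carries two commuting bijections, which organize its vertices into a lattice (Steps 2–4 of Section 3).

Several other ideas come from earlier work. Invariant polygons and the boundary-contact principle are due to Dmitriev and Dynkin [DD]. Steps 5 and 6 adapt Karpelevič's projective deformation. Convexity in logarithmic coordinates is used in [VG1, VG2], and comparison along Farey mediants in [VG2]. The realizing matrices follow [JP, VG3].

## 2. Preliminaries

### 2.1 Invariant polygons

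Write $\mathbf l=(l_1,\dots,l_h)\preceq\mathbf q$ if there are disjoint sets $G_1,\dots,G_h$ with $\sum_{i\in G_j}q_i\ge l_j$ for all $j$. This relation is transitive, and
$$\mathbf l\preceq\mathbf q\quad\Longrightarrow\quad\Theta(\mathbf l)\subseteq\Theta(\mathbf q).\tag{2}$$
To see this, concatenate the paths in each $G_j$ and run the given chain on the last $l_j$ states of the concatenated paths. Make the last states of unused paths absorbing. The given matrix becomes a diagonal block of a block triangular matrix. This embedding $\mathcal M(\mathbf l)\to\mathcal M(\mathbf q)$ is affine and sends deterministic matrices to deterministic matrices.

Fix a nonreal $\lambda$ with $|\lambda|<1$. An *invariant polygon* is the convex hull $P\ne\{0\}$ of a nonempty finite set, with $\lambda P\subseteq P$. An *orbit* is a set $\lambda^{\mathbb Z}w$ with $w\ne0$.

The points $w,\lambda w,\lambda^2w,\dots$ lie in no closed half-plane bounded by a line through $0$. So $0$ is interior to every invariant polygon.

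If $w\in P$ is not a vertex, it is the midpoint of two distinct points of $P$, and then so is $\lambda w$. Therefore the vertices of $P$ in any one orbit form a *string* $w,\lambda w,\dots,\lambda^{l-1}w$. The *type* of $P$ is the list of its string lengths.

**Lemma 4.** *If there is an invariant polygon of type $\mathbf l$, then $\lambda\in\Theta(\mathbf l)$. Conversely, the coordinates of a $\lambda$-eigenvector of a matrix in $\mathcal M(\mathbf q)$ have as convex hull an invariant polygon of type $\preceq\mathbf q$.*

*Proof.* For the first claim, take the vertices as states and the strings as paths. Write $\lambda$ times the last vertex of each string as a convex combination of the vertices.

For the second, invariance follows from the eigenvalue equation. The coordinates along a path are all zero or all in one orbit. Group the paths by orbit. A string is no longer than the number of coordinates in its orbit. ∎

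### 2.2 Enclosing pairs

In this subsection, a *pair* $(\zeta,\zeta')$ consists of two complex numbers with positive real parts and with nonzero imaginary parts of opposite signs. Put $y=|\operatorname{Im}\zeta|$ and $y'=|\operatorname{Im}\zeta'|$. If $y+y'<\pi$, then
$$1=ae^{\zeta}+be^{\zeta'},\qquad a=\frac{e^{-\operatorname{Re}\zeta}\sin y'}{\sin(y+y')}>0,\quad b=\frac{e^{-\operatorname{Re}\zeta'}\sin y}{\sin(y+y')}>0.\tag{3}$$
Call the pair *enclosing* if $y+y'<\pi$ and $a+b\le1$. Call it *strictly enclosing* if moreover $a+b<1$.

Given $\lambda$, put $\log\lambda=\log\rho+2\pi ix$. For a reduced fraction $p/r$, put
$$\zeta_{p/r}=-r\log\lambda+2\pi ip .$$
For the neighbours of $x$ in $\mathcal F_n$ and $\rho<1$, comparing (1) with (3) gives
$$\rho\le\rho_{n,d}(x)\iff(\zeta_{p/r},\ \zeta_{p'/s}/d)\text{ is enclosing}.\tag{4}$$
Strict inequality corresponds to a strictly enclosing pair.

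A real-linear functional $N$ on $\mathbb C$ with $N(1)=1$ has the form $N(w)=\operatorname{Re}(e^{-i\eta}w)/\cos\eta$, where $|\eta|<\pi/2$. Put $\psi(y)=\log\cos\eta-\log\cos(y-\eta)$ and
$$K_N=\{\zeta:|\operatorname{Im}\zeta|<\pi,\ N(e^\zeta)\ge1\}=\{u+iy:|y-\eta|<\pi/2,\ u\ge\psi(y)\}.$$
Since $\psi''>0$, the set $K_N$ is strictly convex. It has $0$ on its boundary and is closed under adding positive reals.

**Lemma 5.** *A pair is enclosing if and only if it lies in some $K_N$. If $(\zeta,\zeta'/h)$ is enclosing and $h\ge1$, then:*

*(a) for $0<t,t'\le1$, the pair $(t\zeta,t'\zeta'/h)$ is enclosing, and strictly so unless $t=t'=1$;*

*(b) if $|\operatorname{Im}\zeta|<|\operatorname{Im}\zeta'|$, then $(\zeta,(\zeta+\zeta')/h)$ is enclosing;*

*(c) if $|\operatorname{Im}\zeta|>|\operatorname{Im}\zeta'|$, then $(\zeta+\zeta',\zeta')$ is enclosing.*

*Proof.* If a pair lies in $K_N$, then $y+y'<\pi$, and applying $N$ to (3) gives $1\ge a+b$. The inequality is strict if one point is interior to $K_N$. Conversely, for an enclosing pair, define $N$ by $N(e^\zeta)=N(e^{\zeta'})=1/(a+b)$.

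Now let $\zeta,\zeta'/h\in K_N$. Part (a) follows from strict convexity and $0\in K_N$.

In (b), we have $\zeta+\zeta'=t\zeta'+c$ with $0<t<1$ and $c>0$. So $(\zeta+\zeta')/h\in K_N$.

In (c), $\operatorname{Im}(-\zeta')$ lies strictly between $0$ and $\operatorname{Im}\zeta$. Hence $e^{-\zeta'}=ae^\zeta+b$ for some $a,b>0$. We have $-\zeta'\notin K_N$, since otherwise the boundary point $0$ would lie strictly between the points $-\zeta'$ and $\zeta'/h$ of $K_N$. Therefore $a+b\le N(e^{-\zeta'})<1$. Finally, $1=ae^{\zeta+\zeta'}+be^{\zeta'}$, and the absolute imaginary parts of the new pair sum to $|\operatorname{Im}\zeta|<\pi$. ∎

## 3. The structure of an extremal eigenvalue

**Proposition 6.** *Let $\lambda\in\Theta(\mathbf q)$ be nonreal with $|\lambda|<1$, and suppose $t\lambda\notin\Theta(\mathbf q)$ for all $t>1$. Then there are fractions $p/r$ and $p'/s$, strictly on opposite sides of $x$, and an integer $h$ such that*
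$$|ps-p'r|=1,\quad 1\le r,s\le n,\quad 1\le h\le d_{\mathbf q}(r),\quad(\zeta_{p/r},\zeta_{p'/s}/h)\text{ is enclosing}.\tag{5}$$

Here the fractions need not be neighbours in $\mathcal F_n$, and $r<s$ is not asserted. The hypothesis and conclusion are invariant under complex conjugation, which replaces $x$ by $1-x$. The proof occupies this section.

Among invariant polygons of type $\preceq\mathbf q$, choose $P$ with the fewest strings and, subject to that, the fewest vertices. Let $\mathbf l$ be its type and $h$ its number of strings.

Put $P_t=\lambda^{-t}P$ for $t\in\mathbb Z$, so that $P_t\subseteq P_{t+1}$. Let $V$ be the set of all vertices of all the $P_t$. It consists of $h$ orbits. For $v\in V$, let $l(v)$ be the length of the string in its orbit. There is an integer $T(v)$ such that
$$v\text{ is a vertex of }P_t\iff T(v)-l(v)\le t<T(v).\tag{6}$$
We have $T(\lambda v)=T(v)-1$. A map on $V$ is *equivariant* if it commutes with multiplication by $\lambda$.

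### Step 1. Contact with the boundary

The point $v$ lies in $P_{T(v)}$ and is not one of its vertices. Choose consecutive vertices $Lv,Rv$ of $P_{T(v)}$, in counterclockwise order, such that
$$v=a_vLv+b_vRv,\qquad a_v,b_v\ge0,\quad a_v+b_v\le1.$$
Choose the maps $L,R:V\to V$ equivariantly. Both strictly increase $T$.

Define a nonnegative matrix $M$ indexed by the vertices of $P$. If $\lambda w$ is a vertex, row $w$ has a single entry $1$, in column $\lambda w$. Otherwise $v=\lambda w$ has $T(v)=0$, and row $w$ has entries $a_v,b_v$ in columns $Lv,Rv$. The vertices form a $\lambda$-eigenvector of $M$.

The matrix $M$ is irreducible. Indeed, suppose a nonempty proper set $W$ of vertices were closed under its transitions. Then $\operatorname{conv}(W\cup\{0\})$ would be an invariant polygon of type $\preceq\mathbf l$, with no more strings and fewer vertices.

Let $M'$ be any nonnegative matrix with the same support as $M$, with row sums at most $1$, and with eigenvalue $\lambda$. We claim that all its row sums equal $1$. Otherwise its Perron root $\sigma$ is less than $1$. Let $\Delta$ be the diagonal matrix of a positive Perron vector. Then $\sigma^{-1}\Delta^{-1}M'\Delta$ is stochastic and has the same support, so it lies in $\mathcal M(\mathbf l)$. It has the eigenvalue $\lambda/\sigma$, which by (2) contradicts the hypothesis.

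Taking $M'=M$ gives $a_v+b_v=1$. Since $v$ is not a vertex of $P_{T(v)}$, it lies in the open side $(Lv,Rv)$. Let $\ell(v)$ be the line containing this side, and let $N_v$ be the real-linear functional equal to $1$ on $\ell(v)$.

A *perturbation* is an equivariant map $f:V\to\mathbb C$ that is sufficiently close to the identity on a set of orbit representatives. It satisfies
$$f(v)=a'_vf(Lv)+b'_vf(Rv)$$
with unique $a'_v,b'_v>0$, constant on orbits. These coefficients define a matrix $M'$ with the support of $M$ and eigenvalue $\lambda$.

Put $\hat z=(\operatorname{Re}z,\operatorname{Im}z,1)$ and $[z,z',z'']=\det(\hat z,\hat z',\hat z'')$. This determinant is positive for a counterclockwise triangle. Define
$$D_f(v)=[f(Lv),f(Rv),f(v)]=(1-a'_v-b'_v)\,[f(Lv),f(Rv),0].$$
The last factor is positive. So the claim above gives:

> **(NS)** No perturbation has $D_f(v)\ge0$ for all $v\in V$ and $D_f(v)>0$ for some $v$.

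### Step 2. The maps $L$ and $R$ are bijections

Suppose $v\notin L(V)$. Then the whole orbit of $v$ misses $L(V)$. By irreducibility, the first vertex of its string lies in $L(V)\cup R(V)$. Hence $U=R^{-1}(\{v\})$ is nonempty. It is finite, since it meets each orbit at most once.

Let $u\in U$. The functional $N_u-N_v$ vanishes at $v$. It is nonnegative at $Lu$, because $Lu\in P_{T(u)}\subseteq P_{T(v)}$. The points $Lu$ and $Lv$ lie strictly on the same side of the line $\mathbb Rv$. Therefore $N_u(Lv)\ge1$, with equality only if $N_u=N_v$.

Move $v$ slightly towards $Lv$, equivariantly, and fix the other orbits. This perturbation satisfies
$$N_w(f(w))=N_w(f(Lw))=1\le N_w(f(Rw))\qquad(w\in V).$$
Hence $a'_w+b'_w\le1$ for all $w$, strictly if $N_w(f(Rw))>1$. By (NS), $N_u=N_v$ for every $u\in U$.

It follows that $U$ lies in the segment $[Lv,v)$. Also $U$ misses the orbit of $v$, because $\ell(\lambda^jv)=\lambda^j\ell(v)\ne\ell(v)$ for $j\ne0$. Consequently $Rv$ is not in the orbit of $v$.

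Now move $v$ all the way to the nearest point of $U$, again equivariantly and fixing the other orbits. The resulting map satisfies $f(w)\in[f(Lw),f(Rw)]$ for every $w\in V$. So the images of the vertices of $P$ form a $\lambda$-eigenvector of a matrix in $\mathcal M(\mathbf l)$. They occupy only $h-1$ orbits. By Lemma 4, this contradicts the minimality of $h$.

Thus $L$ is onto. It therefore permutes the finitely many orbits, and by equivariance it is a bijection of $V$. Conjugation interchanges $L$ and $R$, so $R$ is a bijection too.

### Step 3. The maps $L$ and $R$ commute and act transitively

Let $\tilde V=\{\xi\in\mathbb C:e^\xi\in V\}$. For $v=e^\xi$, put $T(\xi)=T(v)$ and
$$L\xi=\xi+\operatorname{Log}(Lv/v),\qquad R\xi=\xi+\operatorname{Log}(Rv/v),$$
using the principal logarithm. These maps are bijections of $\tilde V$. They commute with translation by the lattice $\Lambda=\mathbb Z\log\lambda+2\pi i\mathbb Z$. The map $R$ increases imaginary parts and $L$ decreases them, by amounts that depend only on the orbit.

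**Claim.** *If $\xi,\xi'$ are lifts of vertices of the same $P_t$ and $\operatorname{Im}\xi\le\operatorname{Im}\xi'$, then $R^i\xi=L^j\xi'$ for some integers $i,j\ge0$.*

Pass from $P_t$ to $P_{t+1}$. Replace $\xi$ by $R\xi$ if $T(\xi)=t+1$, and replace $\xi'$ by $L\xi'$ if $T(\xi')=t+1$. The new $\xi$ is the first lifted vertex of $P_{t+1}$ with imaginary part at least the old $\operatorname{Im}\xi$. The new $\xi'$ is the last one with imaginary part at most the old $\operatorname{Im}\xi'$.

The order of the two points can reverse only if no lifted vertex of $P_{t+1}$ has imaginary part in $[\operatorname{Im}\xi,\operatorname{Im}\xi']$. In that case $R\xi=R\xi'$, so the points were already equal.

Repeat this procedure. If the points never met, their order would persist forever, while $\operatorname{Im}\xi\to+\infty$ and $\operatorname{Im}\xi'\to-\infty$. This proves the claim.

Apply the claim to $L\xi$ and $R\xi$, obtaining $R^iL\xi=L^jR\xi$. If $j=0$, then $i\ge1$ and $R^{i-1}L\xi=\xi$. This is impossible because $T$ increases. So $j\ge1$, and likewise $i\ge1$. Hence
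$$\operatorname{Im}RL\xi\le\operatorname{Im}R^iL\xi=\operatorname{Im}L^jR\xi\le\operatorname{Im}LR\xi,$$
with equality throughout only if $i=j=1$. Since $L$ and $R$ permute the orbits, $\operatorname{Im}(RL\xi-\xi)$ and $\operatorname{Im}(LR\xi-\xi)$ have the same sum over the $h$ orbits. So equality always holds, and
$$LR=RL .$$

Any two points of $\tilde V$ can be carried by powers of $R$ to lifted vertices of a common $P_t$. By the claim, the group $\{L^iR^j:i,j\in\mathbb Z\}$ is therefore transitive on $\tilde V$.

The action of $\mathbb Z^2$ is also free. Let $(i,j)\ne(0,0)$. If $ij\ge0$, then $L^iR^j$ changes $T$. If $ij<0$, it changes imaginary parts.

Two maps that commute with a transitive group and agree at one point are equal. Hence every translation in $\Lambda$ equals some $L^iR^j$. Translation by $2\pi i$ preserves $T$ and increases imaginary parts, so it equals $L^{-\kappa}R^{\kappa'}$ with $\kappa,\kappa'\ge1$.

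Thus $L^\kappa=R^{\kappa'}$ on $V$, and $V$ is a union of at most $\kappa$ sets of the form $R^{\mathbb Z}v$. The $h$ points with $T=0$ lie in different such sets. This and the symmetric argument give
$$\kappa,\kappa'\ge h.\tag{7}$$

### Step 4. A convex chain

Write $z\wedge w=\operatorname{Im}(\bar zw)$, and let $\tau(v)=Rv-Lv$ be the direction of $\ell(v)$.

The point $c=RLv=LRv$ lies strictly inside the angle spanned by $Lv$ and $Rv$. It is a vertex of $P_{T(Lv)}$, which contains the triangle with vertices $0,Lv,Rv$. So $c$ lies outside that triangle, and $[Lv,c,Rv]>0$.

The vectors $c-Lv$ and $Rv-c$ are positive multiples of $\tau(Lv)$ and $\tau(Rv)$, and their sum is $\tau(v)$. Therefore
$$\tau(Lv)\wedge\tau(v)>0,\qquad\tau(v)\wedge\tau(Rv)>0,\qquad\tau(Lv)\wedge\tau(Rv)>0.\tag{8}$$

Put $S=L^{-1}R$. Fix $z_0\in V$ and define
$$z_j=S^jz_0,\qquad u_j=R^{-1}z_j=L^{-1}z_{j-1}.$$
Then $u_j\in(z_{j-1},z_j)$ and $\tau(u_j)=z_j-z_{j-1}$. By (8), all four of the following numbers are positive:
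$$\tau(u_j)\wedge\tau(z_j),\quad\tau(z_j)\wedge\tau(u_{j+1}),\quad\tau(u_j)\wedge\tau(u_{j+1}),\quad\tau(z_{j-1})\wedge\tau(z_j).\tag{9}$$

Consider the closed polygonal path
$$\begin{aligned}&z_0,\dots,z_\kappa,\ Rz_\kappa,\dots,R^{\kappa'-\kappa}z_\kappa=z_0&&\text{if }\kappa\le\kappa',\\&z_0,\dots,z_{\kappa'},\ L^{-1}z_{\kappa'},\dots,L^{-(\kappa-\kappa')}z_{\kappa'}=z_0&&\text{if }\kappa>\kappa'.\end{aligned}$$
Each step advances counterclockwise about $0$ by less than $\pi$. The total advance is $2\pi$, so the path is simple. A step $Lv\to Rv$, $v\to Rv$ or $Lv\to v$ has direction $\tau(v)$. By (8), the path turns strictly left at every vertex. It therefore bounds a convex polygon $Q$. Using (7) and (9), we conclude:

> **(C)** The points $z_0,\dots,z_h$ are consecutive vertices of $Q$ in counterclockwise order. They are distinct, except possibly that $z_h=z_0$. For $0<j<h$, the line $\ell(z_j)$ supports $Q$ and meets it only at $z_j$.

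### Step 5. The map $S$ permutes the orbits in a single cycle

Suppose the points $z_j$ occupy only $g<h$ orbits, and let $X$ be the union of these orbits. The set $R^{-1}X=L^{-1}X$ corresponds to a cycle of $S$ on the orbits. It differs from $X$, since otherwise transitivity would give $X=V$. So it is disjoint from $X$.

Take positive numbers $c_j$ with period $g$. Define a perturbation by
$$f(z_j)=z_j+tc_j\tau(z_j),$$
fixing all points outside $X$.

For $v\notin R^{-1}X$, the points $Lv,Rv$ are fixed and $v$ stays on $\ell(v)$. So $D_f(v)=0$. The remaining orbits are represented by the fixed points $u_1,\dots,u_g$, and
$$D_f(u_j)=t(A_jc_{j-1}-B_jc_j)+t^2c_{j-1}c_j\,\tau(z_{j-1})\wedge\tau(z_j).$$
Here $A_j=\tau(z_{j-1})\wedge(z_j-u_j)$ and $B_j=(u_j-z_{j-1})\wedge\tau(z_j)$. By (9), these numbers and the coefficient of $t^2$ are positive.

Put $c_1=1$, and choose $c_2,\dots,c_g$ so that the linear terms vanish for $2\le j\le g$. Choose a small $t\ne0$ whose sign makes the linear term for $j=1$ nonnegative. Then every $D_f(u_j)$ is positive, contradicting (NS).

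### Step 6. One of $L$ and $R$ preserves every orbit

Label the orbit of $z_j$ by $j\bmod h$. There is $m\in\{1,\dots,h\}$ and a power $\mu$ of $\lambda$ with $u_1=\mu z_m$. Applying powers of $S$ gives
$$u_j=\mu z_{j+m-1}\qquad(j\in\mathbb Z).$$
If $m=1$, then $R$ preserves every orbit. If $m=h$, then $L$ does.

Suppose $2\le m\le h-1$. On orbits, $R^{-1}=S^{m-1}$ and $L^{-1}=(S^{-1})^{h-m}$. So conjugation replaces $m$ by $h+1-m$, and we may assume
$$2m-1\le h.$$

**Case 1: $z_{m+1}=z_0$.** By (C), $m+1=h$. Hence $m=2$ and $h=3$.

The maps $R^{-1}$ and $\mu S$ agree at $z_1$, so they agree on $V$. By transitivity, $V=\{\mu^iz_j:i\in\mathbb Z,\ 0\le j\le2\}$. Since $\lambda z_0\in V$, this forces $\mu=\lambda^{\pm1}$. The point $R^{-3}z_0=\mu^3z_0$ has a smaller value of $T$ than $z_0$, so $\mu=\lambda$.

Thus $\lambda z_{j+1}\in(z_{j-1},z_j)$, with indices modulo $3$. So $\lambda$ is an eigenvalue of a $3\times3$ stochastic matrix with zero diagonal, and $1+\lambda+\bar\lambda=0$. This gives
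$$\lambda^3=(1-|\lambda|^2)\lambda+|\lambda|^2 .$$
Hence $\operatorname{conv}\{1,\lambda,\lambda^2\}$ is an invariant polygon of type $(3)\preceq\mathbf q$. This contradicts the minimality of $h$.

**Case 2: $z_0,\dots,z_{m+1}$ are distinct.** Let $1\le j<m$. By (C), the points $z_0$ and $u_{j+1}$ lie strictly on the same side of $\ell(z_j)$. So there is $\theta_j>0$ such that
$$\omega_j:=\hat u_{j+1}-\theta_j\hat z_0=\gamma_j\hat z_j+\delta_j\,(\tau(z_j),0)$$
for some real $\gamma_j,\delta_j$, where we identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. Applying $\det(\hat z_j,\hat z_{j+1},\cdot)$ gives
$$-\theta_j[z_j,z_{j+1},z_0]=\delta_j\,\tau(u_{j+1})\wedge\tau(z_j).$$
By (C) and (9), $\delta_j>0$. Also put $\omega_m=\hat z_{m+1}$.

Take $c_1,\dots,c_m>0$. For $1\le j\le m$, let $f(z_j)$ be the point with homogeneous coordinates $\hat z_j+tc_j\omega_j$. Extend $f$ equivariantly and fix the other orbits. Thus $z_j$ moves along $\ell(z_j)$ for $j<m$, and $z_m$ moves along $\ell(u_{m+1})$.

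We compute $D_f$ at the orbit representatives $u_1,\dots,u_h$, up to positive normalizing factors.

*For $m<j\le h$:* The point $u_j$ does not have label $m$, so it is fixed or moves along $\ell(u_j)$. The points $z_{j-1},z_j$ also stay on $\ell(u_j)$. Hence $D_f(u_j)=0$.

*For $2\le j\le m$:* The label $j+m-1$ of $u_j$ lies in $[m+1,h]$, so $u_j$ is fixed. Thus $D_f(u_j)$ is a positive multiple of
$$t(A_jc_{j-1}-B_jc_j)+t^2c_{j-1}c_jC_j,$$
where, using $\omega_{j-1}=\hat u_j-\theta_{j-1}\hat z_0$,
$$A_j=\theta_{j-1}[z_0,u_j,z_j],\qquad B_j=\det(\hat z_{j-1},\hat u_j,\omega_j),\qquad C_j=\theta_{j-1}\det(\hat z_0,\hat u_j,\omega_j).$$
Explicitly,
$$\begin{aligned}B_j&=\delta_j\,(u_j-z_{j-1})\wedge\tau(z_j),&C_j&=\theta_{j-1}[z_0,u_j,u_{j+1}]&&(j<m),\\B_m&=[z_{m-1},u_m,z_{m+1}],&C_m&=\theta_{m-1}[z_0,u_m,z_{m+1}].\end{aligned}$$
By (C) and (9), all of $A_j,B_j,C_j$ are positive. Choose $c_1=1$ and $c_j=A_jc_{j-1}/B_j$. Then $D_f(u_j)>0$ for small $t\ne0$ of either sign.

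*For $j=1$:* The point $z_0$ is fixed. Since $u_1=\mu z_m$ and $u_2=\mu z_{m+1}$, the value $D_f(u_1)$ is a positive multiple of
$$\det(\hat z_0,\ \hat z_1+tc_1\omega_1,\ \hat u_1+tc_m\hat u_2).$$
The constant term is zero. The quadratic term is also zero, because $\omega_1=\hat u_2-\theta_1\hat z_0$. So we can choose the sign of $t$ to make $D_f(u_1)\ge0$.

Since $m\ge2$, at least one value of $D_f$ is positive. This contradicts (NS).

### Step 7. The two fractions

After conjugating if necessary, $L$ preserves every orbit. Then $R$ permutes the orbits in a cycle of length $h$.

The maps $L^iR^j$ that preserve an orbit are exactly the translations in $\Lambda$, by Step 3. They form the group generated by $L$ and $R^h$. So $L$ and $R^h$ are the translations by a basis of $\Lambda$, say
$$\zeta=-r\log\lambda+2\pi ip,\qquad\zeta'=-s\log\lambda+2\pi ip',\qquad|ps-p'r|=1.$$
Since $L$ and $R$ increase $T$, we have $r,s\ge1$. Since $\operatorname{Im}\zeta<0<\operatorname{Im}\zeta'$, we have $p/r<x<p'/s$.

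Both $Lv$ and $Rv$ are vertices of $P_{T(v)}$. So (6) gives
$$r=T(Lv)-T(v)\le l(v),\qquad T(Rv)-T(v)\le l(Rv).$$
Every string therefore has length at least $r$. As $\mathbf l\preceq\mathbf q$, this gives $r\le n$ and $h\le d_{\mathbf q}(r)$. Summing the second inequality over $v,Rv,\dots,R^{h-1}v$ gives $s\le l_1+\dots+l_h\le n$.

Finally, let $N$ be the real-linear functional with $N(1)=N(e^\zeta)=1$. Dividing $v=a_vLv+b_vRv$ by $v$ shows that $N(Rv/v)=1$. So $K_N$ contains $\zeta$ and every $\operatorname{Log}(Rv/v)$. The mean of these logarithms over the $h$ orbits is $\zeta'/h$, which lies in $K_N$ by convexity. By Lemma 5, $(\zeta,\zeta'/h)$ is enclosing. This proves Proposition 6. ∎

## 4. Proof of Theorem 1

### The upper bound

Every eigenvalue has modulus at most $1$, so assume $x\notin\mathcal F_n$. If the ray at angle $2\pi x$ contains a nonzero point of the compact set $\Theta(\mathbf q)$, let $\lambda$ be the one of largest modulus. By Perron–Frobenius theory, eigenvalues of modulus one are roots of unity of order at most $n$. So $|\lambda|<1$, and Proposition 6 gives a triple $(p/r,p'/s,h)$ satisfying (5).

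Suppose $r+s\le n$. The mediant $\nu=(p+p')/(r+s)$ differs from $x$, and $\zeta_\nu=\zeta_{p/r}+\zeta_{p'/s}$. By Lemma 5(b) or (c), one of the triples
$$(p/r,\ \nu,\ h),\qquad(\nu,\ p'/s,\ 1)$$
again satisfies (5). Repeat until $r+s>n$.

Every fraction strictly between $p/r$ and $p'/s$ has denominator at least $r+s$. So the two fractions are now the neighbours of $x$ in $\mathcal F_n$. If $r>s$, then $2r>n$, so $h=1$ and we may interchange them. Thus we may assume $r<s$.

Since $h\le d_{\mathbf q}(r)$, Lemma 5(a) and (4) give $\rho\le\rho_{\mathbf q}(x)$.

### Realizing the nonreal points

We first record a consequence of the condition
$$\lambda^n\in\operatorname{conv}\{0,1,\lambda,\dots,\lambda^{n-1}\},\qquad|\lambda|<1.\tag{10}$$
This hull is then an invariant polygon. So $0$ is interior and can be omitted from the list. By Carathéodory's theorem, $\lambda^n$ is a convex combination of three of $1,\dots,\lambda^{n-1}$. Use the weights as the last row of a matrix in $\mathcal M(n)$. This matrix has eigenvalue $\lambda$ and is a convex combination of three deterministic matrices. It embeds in $\mathcal M(\mathbf q)$ as in (2).

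If $x=p/r\in\mathcal F_n$, then $\lambda^n=\rho^r\lambda^{n-r}$. For $\rho<1$ this gives (10). For $\rho=1$ it gives a single deterministic matrix.

Now let $x\notin\mathcal F_n$ and $\rho\le\rho_{\mathbf q}(x)$. Put $\zeta=\zeta_{p/r}$ and $\zeta'=\zeta_{p'/s}$. By conjugation, assume $\operatorname{Im}\zeta'=\beta>0$.

**A construction.** Let $1\le h\le d_{\mathbf q}(r)$. There is a list $(n_1,\dots,n_h)\preceq\mathbf q$ with sum $n$ and all $n_j\ge r$. Since $s>n-r\ge(h-1)r$, we have $h\le s\le n$. So we can choose integers $1\le s_j\le n_j$ with sum $s$.

Suppose numbers $a_j\in[0,1]$ and $w_j\in\mathbb C$ satisfy
$$1=a_j\lambda^{-r}+(1-a_j)w_j,\qquad w_1\cdots w_h=\lambda^{-s}.\tag{11}$$
Number the states of each path backwards, so that its last state has number $1$. Let the last state of path $j$ move

* to state $r$ of path $j$, with probability $a_j$;
* to state $s_{j+1}$ of path $j+1$, with probability $1-a_j$.

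Path indices are cyclic. Put $v_1=1$ and $v_{j+1}=\lambda^{s_{j+1}}w_jv_j$. The product condition in (11) makes this cyclically consistent. The vector with entry $\lambda^{-i}v_j$ at state $i$ of path $j$ is then a $\lambda$-eigenvector.

If all the $a_j$ are equal, the matrix is a convex combination of two deterministic matrices. If they take two values $a'<a$, it is a convex combination of three, with weights $a'$, $a-a'$ and $1-a$.

**The case $\rho=\rho_{\mathbf q}(x)$.** Take $h=d_{\mathbf q}(r)$ and $w_j=e^{\zeta'/h}$ for all $j$. By (1) and (3), condition (11) holds with equal $a_j$. So two deterministic matrices suffice.

**The general case.** Let $h\le d_{\mathbf q}(r)$ be the least positive integer for which $(\zeta,\zeta'/h)$ is enclosing. If $h=1$, multiplying (3) by $\lambda^n$ gives (10).

Let $h\ge2$. Take $N$ with $N(1)=N(e^\zeta)=1$. Extend the corresponding function $\psi$ by $+\infty$ for $y\ge\eta+\pi/2$. It is then continuous from $[0,\infty)$ to $(-\infty,+\infty]$.

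Applying $N$ to (3) shows that $(\zeta,\zeta'/j)$ is enclosing exactly when $\zeta'/j\in K_N$. This means $j\psi(\beta/j)\le\operatorname{Re}\zeta'$. Hence the function
$$F(t)=(h-1)\,\psi\Big(\frac{\beta-t}{h-1}\Big)+\psi(t)$$
satisfies $F(0)>\operatorname{Re}\zeta'\ge F(\beta/h)$. Choose $t\in(0,\beta/h]$ with $F(t)=\operatorname{Re}\zeta'$, and put
$$y_1=\dots=y_{h-1}=\frac{\beta-t}{h-1},\qquad y_h=t,\qquad w_j=e^{\psi(y_j)+iy_j}.$$
The product of the $w_j$ is $e^{\zeta'}=\lambda^{-s}$. Each $w_j$ lies on the line $N=1$, on the opposite side of $1$ from $e^\zeta=\lambda^{-r}$. So (11) holds with at most two values of $a_j$, and three deterministic matrices suffice.

### The real points

The matrices
$$\begin{pmatrix}0&1\\-\lambda&1+\lambda\end{pmatrix}\in\mathcal M(2)\quad(-1\le\lambda\le0),\qquad\begin{pmatrix}1&0\\1-\lambda&\lambda\end{pmatrix}\in\mathcal M(1,1)\quad(0\le\lambda\le1)\tag{12}$$
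have eigenvalues $1$ and $\lambda$. Each is a convex combination of two deterministic matrices. The first always embeds in $\mathcal M(\mathbf q)$, and the second does if $k\ge2$.

If $k=1$, every eigenvalue satisfies $\lambda^n\in\operatorname{conv}\{1,\dots,\lambda^{n-1}\}$. This excludes $0<\lambda<1$, and completes part (a).

### The boundary and sharpness

The function $\rho_{\mathbf q}$ is continuous on each open Farey interval, by (1). Put $d=d_{\mathbf q}(r)$. Its endpoint limits follow from $s\alpha+r\beta=2\pi$:

* As $x\to p'/s$, we have $\beta\to0$ and $\alpha\to2\pi/s\in(0,\pi)$. So the radius tends to $1$.
* As $x\to p/r$, we have $\alpha\to0$ and $\beta/d\to2\pi/(rd)$. If $rd\ge3$, the radius again tends to $1$.
* If $rd=2$, dividing (1) by $\alpha$ shows that the radius tends, as $x\to p/r$, to the root in $(0,1)$ of $2\rho^{s/d}+s\rho^r=s-2$.
* If $rd=1$, then $k=1$, and the radius vanishes for $0<|\operatorname{Arg}\lambda|\le\pi/(n-1)$.

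The last two cases concern only the endpoints $0$, $\frac12$ and $1$. So $\rho_{\mathbf q}$ is continuous on $(0,\frac12)\cup(\frac12,1)$, and the nonreal boundary points are exactly those with $\rho=\rho_{\mathbf q}(x)$. These points, and all real points, were realized above using two deterministic matrices.

Sharpness follows as in [VG1]. There are finitely many deterministic matrices, so they cannot individually realize the infinite boundary. The eigenvalues of convex combinations of two of them form a semialgebraic set of dimension at most one. But $\Theta(\mathbf q)$ has nonempty interior. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** The matrices (12), padded by an identity block, have at most one random row and realize $[-1,1]$. Rays with $x\in\mathcal F_n$ are covered by $\Theta(n)\subseteq\Theta_{n,k}$.

Let $x\notin\mathcal F_n$ and $d=\min\{k,\lfloor n/r\rfloor\}$. Choose $\mathbf q$ with sum $n$ and with $d$ parts, each at least $r$. Then $d_{\mathbf q}(r)=d$. By Theorem 1, every $\rho\le\rho_{n,d}(x)$ is attained.

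Conversely, let $\lambda$ be an eigenvalue on this ray of a matrix with at most $k$ random rows. Then $|\lambda|<1$. Fix an eigenvector and a state with a nonzero coordinate. Following a deterministic transition multiplies the coordinate by $\lambda$. So following such transitions never repeats a state, and eventually reaches a random row. The nonzero coordinates therefore lie in at most $k$ orbits.

The convex hull of the coordinates is thus an invariant polygon whose type has at most $k$ parts and sum at most $n$. Enlarge one part to obtain a list $\mathbf q$ with sum $n$. By Lemma 4 and (2), $\lambda\in\Theta(\mathbf q)$. Clearly $d_{\mathbf q}(r)\le d$. Theorem 1, Lemma 5(a) and (4) now give $\rho\le\rho_{n,d}(x)$. ∎

**Proof of Theorem 3.** (a) By [VG1, Proposition 2.1], the characteristic polynomials of the family in [VG1] include all polynomials
$$(X^q-c)^2-(1-c)^2\sum_{j=0}^{q-1}p_jX^j,\qquad0\le c\le1,\quad p_j\ge0,\quad\sum_jp_j=1.\tag{13}$$

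Let $M$ be stochastic of order $2q$, with no cycle shorter than $q$. Put $t_j=\operatorname{tr}M^j\ge0$ and $c=t_q/(2q)\in[0,1]$. Then $t_j=0$ for $1\le j<q$. Expanding $\det(I-zM)=\exp(-\sum_jt_jz^j/j)$ through degree $2q$ gives
$$\det(I-zM)=(1-cz^q)^2-\sum_{q<j<2q}\frac{t_j}{j}z^j-\Big(\frac{t_{2q}}{2q}-c^2\Big)z^{2q}.$$
The expression in the last parentheses is nonnegative, because
$$t_{2q}\ge\sum_i\big((M^q)_{ii}\big)^2\ge\frac{t_q^2}{2q}=2qc^2.$$
This is a case of the Johnson–Loewy–London inequality [J, LL].

Setting $z=1$ shows that the subtracted coefficients sum to $(1-c)^2$. So the characteristic polynomial of $M$ has the form (13).

Conversely, a cycle of a matrix in the family of [VG1] contains all the $A$-states or all the $B$-states. It therefore has length at least $q$.

(b) Let $r<q$, so that $s>q$. Put $u=\lceil q/r\rceil\ge2$. Put $h=2$ if $r\mid q$, and $h=1$ otherwise. By [VG1, §1.4 and Theorem 1.1], we have $u\alpha+\beta/h<\pi$, and the boundary radius $\rho$ of $\Sigma_q$ satisfies
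$$\rho^{s/h}\sin(u\alpha)+\rho^{ur}\sin(\beta/h)=\sin(u\alpha+\beta/h).$$
Thus $(u\zeta_{p/r},\zeta_{p'/s}/h)$ is enclosing. By Lemma 5(a), the pair $(\zeta_{p/r},\zeta_{p'/s}/2)$ is strictly enclosing. By (4), $\rho<\rho_{2q,2}(x)$. This last number is the boundary radius of $\Theta(q,q)\subseteq\Theta_{2q}$. ∎

## References

[DD] N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946), 167–184.

[DM] S. Dubuc and A. Malik, Convex hull of powers of a complex number, trinomial equations and the Farey sequence, *Numer. Algorithms* 2 (1992), 1–32.

[I] H. Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, *Linear Algebra Appl.* 267 (1997), 241–246.

[J] C. R. Johnson, Row stochastic matrices similar to doubly stochastic matrices, *Linear Multilinear Algebra* 10 (1981), 113–130.

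[JP] C. R. Johnson and P. Paparella, A matricial view of the Karpelevič theorem, *Linear Algebra Appl.* 520 (2017), 1–15.

[Ka] F. I. Karpelevič, On the characteristic roots of matrices with nonnegative elements, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951), 361–383.

[Ki] S. Kirkland, An eigenvalue region for Leslie matrices, *SIAM J. Matrix Anal. Appl.* 13 (1992), 507–529.

[KLS] S. Kirkland, T. Laffey and H. Šmigoc, The Karpelevič region revisited, *J. Math. Anal. Appl.* 490 (2020), 124332.

[LL] R. Loewy and D. London, A note on an inverse problem for nonnegative matrices, *Linear Multilinear Algebra* 6 (1978), 83–90.

[VG1] B. Verbeken and V. Ginis, The eigenvalue region of a family of Markov chains with randomness confined to two states, arXiv:2609.31768 (2026).

[VG2] B. Verbeken and V. Ginis, A proof of the Karpelevič theorem via invariant polygons, arXiv:2609.26058 (2026).

[VG3] B. Verbeken and V. Ginis, Spectra of stochastic matrices with a Toeplitz interior, arXiv:2610.42072 (2026).
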